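\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{defi}[tm]{Definition}
\newtheorem{cor}[tm]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sca}{\mathcal{A}}
\newcommand{\scc}{\mathcal{C}}
\newcommand{\scd}{\mathcal{D}}
\newcommand{\scg}{\mathcal{G}}
\newcommand{\scl}{\mathcal{L}}
\newcommand{\scu}{\mathcal{U}}
\newcommand{\scv}{\mathcal{V}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\sa}{\sigma}
\newcommand{\Sa}{\Sigma}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\mesh}{mesh}

\begin{document}

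\title[Small fibers and resolution theorems]{Small fibers and resolution theorems in\\ extension theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the cell-like resolution theorems of Edwards--Walsh, Levin and Toni\'c:

\noindent\textbf{Theorem}: \emph{Let $n\geq 2$ and let $X$ be a compact metrizable space with $\dim_\Z X\leq n$. Then $X$ is the image of a compact metrizable space $Z$ under a map $\pi$ such that
\begin{enumerate}
\item[(a)] $\pi$ is cell-like and all its fibers have dimension at most $2$,
\item[(b)] $\dim Z\leq n$, and
\item[(c)] $Z\tau K$ for every simply connected \emph{CW}-complex $K$ with $X\tau K$.
\end{enumerate}}

Neither the number $2$ nor simple connectivity can be improved, for any infinite-dimensional $X$. This follows from a second theorem, which implies that cell-like maps with one-dimensional fibers never raise dimension. We also prove Levin's conjecture on $n$-dimensional acyclic resolutions preserving cohomological dimensions.
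\end{abstract}

\maketitle

\section{Introduction}

Our main result is the resolution theorem below. A \emph{compactum} is a nonempty compact metrizable space, and $X\tau K$ means that all maps from closed subsets of $X$ to $K$ extend over $X$.

\begin{tm}\label{T}
Let $n\geq 2$, let $X$ be a compactum with $\dim_\Z X\leq n$, and let $\sca$ be a countable family of nonempty closed subsets of $X$ with $X\in\sca$. Then there are a compactum $Z$ and a surjective map $\pi:Z\ra X$ such that
\begin{enumerate}
\item[(a)] $\pi$ is cell-like, and $\dim \pi^{-1}(x)\leq 2$ for every $x\in X$,
\item[(b)] $\dim Z\leq n$,
\item[(c)] $\pi^{-1}(A)\,\tau K$ whenever $A\in\sca$ and $K$ is a simply connected \emph{CW}-complex with $A\tau K$, and
\item[(d)] $\dim_G\pi^{-1}(A)\leq\max\{2,\dim_G A\}$ for all $A\in\sca$ and all abelian groups $G$.
\end{enumerate}
\end{tm}

Here a map of compacta is \emph{cell-like} if each fiber has the shape of a point, and $\dim_G X\leq k$ means $X\tau K(G,k)$. The subject begins with the following result.

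\begin{tm}\label{EW}\emph{(R.~Edwards -- J.~Walsh, 1981) \cite{Wa}:}
Each compactum $X$ with $\dim_\Z X\leq n$ is a cell-like image of a compactum $Z$ with $\dim Z\leq n$.\hfill$\square$
\end{tm}

For finite-dimensional $X$ the identity map will do, in this theorem and in ours. Infinite-dimensional compacta with finite $\dim_\Z$ were found by A.~Dranishnikov \cite{Dr1}, and with $\dim_\Z=2$ by J.~Dydak and J.~Walsh \cite{DW}.

The statement we set out to improve adds an extension property to Theorem~\ref{EW}. Let $P_G$ be the set of primes $p$ for which $\Z_{(p)}$ lies in the Bockstein basis $\sa(G)$.

\begin{tm}\label{To}\emph{(V.~Toni\'c, 2010) \cite{To1}:}
Suppose that $G$ is an abelian group, $P_G$ contains all primes, and $K$ is an $(n-1)$-connected \emph{CW}-complex with $\pi_n(K)\cong G$, $n\geq1$. Then each compactum $X$ with $X\tau K$ is a cell-like image of a compactum $Z$ with $\dim Z\leq n$ and $Z\tau K$.\hfill$\square$
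\end{tm}

These hypotheses force $\dim_\Z X=\dim_G X\leq n$, by Theorems~\ref{Bock} and~\ref{Dr} below (compare \cite{To2}). So Theorem~\ref{T} contains Theorem~\ref{To} for $n\geq2$, while for $n=1$ one has $\dim X\leq 1$ and may take $Z=X$. The strongest earlier result of this kind known to us is due to M.~Levin.

\begin{tm}\label{Le}\emph{(M.~Levin, 2003) \cite{Le1}:}
Each compactum $X$ with $\dim_\Z X\leq n$, $n\geq 2$, is a cell-like image of a compactum $Z$ such that $\dim Z\leq n$ and $\dim_G Z\leq\max\{2,\dim_G X\}$ for all $G$. Consequently $Z\tau K$ for every simply connected $K$ with $X\tau K$.\hfill$\square$
\end{tm}

None of these theorems bounds the dimension of the fibers by anything less than $n$. The main advance of Theorem~\ref{T} is the bound $2$, independent of $n$, obtained together with all the conclusions of Theorem~\ref{Le}. Our second theorem shows that one can go no further.

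\begin{tm}\label{S}
Let $\pi:Z\ra X$ be a cell-like map of compacta. Suppose that for each $x\in X$ there is a connected \emph{CW}-complex $K_x$ with $\pi_1(K_x)\neq 1$ and $\pi^{-1}(x)\,\tau K_x$. Then $\pi$ is a hereditary shape equivalence, and $Z\tau K$ implies $X\tau K$ for every \emph{CW}-complex $K$. In particular, $\dim X\leq\dim Z$.
\end{tm}

Being a \emph{hereditary shape equivalence} means that $[A,K]\ra[\pi^{-1}(A),K]$ is bijective for all closed $A\subset X$ and all CW-complexes $K$. The hypothesis holds if the fibers have dimension at most $1$, or if each fiber has $\dim_G\leq1$ for some $G\neq0$.

Asphericity was used to rule out dimension raising by G.~Kozlowski and J.~Walsh \cite{KW}, R.~Daverman \cite{Da}, and J.~Dydak and K.~Yokoi \cite{DY}. These works cover, for instance, domains with $\dim Z\leq 2$ and $\dim_\Q Z=1$, and Levin \cite{Le1} deduced from this that the $2$ in Theorem~\ref{Le} is needed for a particular $X$. Theorem~\ref{S} restricts only the individual fibers, and allows $Z$ to have any dimension. With it we determine all triples $(X,K,n)$ for which the conclusion of Theorem~\ref{To} holds (Corollary~\ref{C2}).

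When $\dim_\Z X>n$, one asks instead for a \emph{$G$-acyclic} map, that is, one whose fibers have trivial reduced \v Cech cohomology with coefficients in $G$.

\begin{tm}\label{LeQ}\emph{(M.~Levin, 2005) \cite{Le4}:}
If $R$ is a subring of $\Q$, $n\geq2$ and $\dim_R X\leq n$, then the compactum $X$ is an $R$-acyclic image of a compactum of dimension at most $n$.\hfill$\square$
\end{tm}

Acyclic resolutions that also preserve cohomological dimensions were obtained by Levin with $\dim Z\leq n$ for finitely generated groups \cite{Le2}, and with $\dim Z\leq n+1$ for arbitrary groups \cite{Le3}. He conjectured the following statement (\cite{Le3}; see also \cite[Conjecture 1.7]{Le4}) and observed that its hypothesis is necessary. The collection $\ov{\sa(\scg)}$ is described in Definition~\ref{basis}.

\begin{tm}\label{A}
Let $\scg$ be a collection of abelian groups, let $n\geq 2$, and let $X$ be a compactum with $\dim_H X\leq n$ for all $H\in\ov{\sa(\scg)}$. Then there are a compactum $Z$ and a surjective map $\pi:Z\ra X$ such that
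\begin{enumerate}
\item[(a)] $\pi$ is $G$-acyclic for every $G\in\scg$,
\item[(b)] $\dim Z\leq n$, and
\item[(c)] $\dim_G Z\leq\max\{2,\dim_G X\}$ for every $G\in\scg$.
\end{enumerate}
\end{tm}

Several ingredients are borrowed. Building $Z$ from skeleta of nerves goes back to \cite{Wa}. The treatment of extension problems (Corollary~\ref{lift} and Lemma~\ref{graph}) is a variant of the one in \cite{Le1}, and the passage from $X$ to the family $\sca$ is a routine addition to it. The step producing $\Z/p$-acyclic fibers is Dranishnikov's (see \cite{Dr3}). Indexing a realization by finite subsets of $\N$ is a device of G.~Segal \cite{Se}, and Lemma~\ref{KT} is a fiberwise form of the Kan--Thurston construction \cite{KT}. The new steps are Theorems~\ref{two} and~\ref{Rstep} and the arguments of Section~\ref{asph}.

\section{Bockstein Theory and Extension Theory}

Write $\P$ for the set of primes. For $\scl\subset\P$, let $\Z_{(\scl)}$ be the ring of fractions with denominators prime to all $p\in\scl$. The \emph{Bockstein groups} are $\Q$, $\Z_{(p)}$, $\Z/p$ and $\Z/p^\infty$, $p\in\P$.

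\begin{defi}\label{basis}\emph{
The \emph{Bockstein basis} $\sa(G)$ contains $\Q$ if $G/\Tor G\neq0$; $\Z_{(p)}$ if $G/\Tor G$ is not $p$-divisible; $\Z/p$ if the $p$-torsion subgroup of $G$ is not $p$-divisible; and $\Z/p^\infty$ if that subgroup is nonzero and $p$-divisible.}

\emph{Put $\sa(\scg)=\bigcup_{G\in\scg}\sa(G)$. Its \emph{closure} $\ov{\sa(\scg)}$ is the smallest collection containing it and obeying three rules: $\Z/p$ belongs if and only if $\Z/p^\infty$ does; $\Q$ belongs if some $\Z_{(p)}$ does; $\Z_{(p)}$ belongs if both $\Q$ and $\Z/p^\infty$ do. As in \cite{Le3}, the closure is taken after the union.}
\end{defi}

\begin{tm}[Bockstein]\label{Bock}\emph{\cite{Dr3}:}
For a compactum $X$ we have $\dim_G X=\sup_{H\in\sa(G)}\dim_H X$. Moreover:
\begin{enumerate}
\item[(B1)] if $G$ is a module over a subring $R\subset\Q$, then $\dim_G X\leq\dim_R X$;
\item[(B2)] if $G$ is a $p$-group, then $\dim_G X\leq\dim_{\Z/p}X\leq\dim_{\Z/p^\infty}X+1$;
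\item[(B3)] if $T\subset G$, then $\dim_{G/T}X\leq\max\{\dim_G X,\dim_T X-1\}$.\hfill$\square$
\end{enumerate}
\end{tm}

\begin{tm}[Dranishnikov]\label{Dr}\emph{\cite{Dr2}:}
Let $X$ be a compactum and $K$ a connected \emph{CW}-complex. If $X\tau K$, then $\dim_{H_k(K)}X\leq k$ for all $k\geq1$. The converse holds if $K$ is simply connected and $\dim X<\infty$.\hfill$\square$
\end{tm}

By the homotopy extension theorem, $X\tau K$ depends only on the homotopy type of the CW-complex $K$. We therefore use this notation for homotopy types, and for simplicial sets. The next lemma is well known.

\begin{lemma}\label{fib}
Let $X$ be a compactum.
\begin{enumerate}
\item[(i)] If $F\ra E\ra B$ is a homotopy fibration with $B$ connected, $X\tau F$ and $X\tau B$, then $X\tau E$.
\item[(ii)] If $E$ is simply connected, has finitely many nonzero homotopy groups, and $\dim_{\pi_j(E)}X\leq j$ for all $j\geq2$, then $X\tau E$.
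\end{enumerate}
\end{lemma}

\noindent\textit{Proof}: We may assume that $q:E\ra B$ is the realization of a Kan fibration over an ordered simplicial complex. Then each $q^{-1}(\sa)$ is a subcomplex homotopy equivalent to $F$. Given a map $f$ from a closed subset of $X$ to $E$, extend $qf$ to $h:X\ra B$. The image of $h$ lies in a finite subcomplex. By induction over its simplexes $\sa$, extend $f$ so that $h^{-1}(\sa)$ goes into $q^{-1}(\sa)$. This proves (i), and (ii) follows from the Postnikov tower.\hfill$\square$

\begin{lemma}\label{gem}
Let $\dim_\Z X\leq n$, $n\geq2$. Let $E_r\ra\dots\ra E_1$ be a tower of connected spaces in which $E_1$ is contractible and each homotopy fiber has the homotopy type of a connected simplicial abelian group. If $E_r$ is $(n-1)$-connected, then $X\tau E_r$.
\end{lemma}

\noindent\textit{Proof}: Denote the $n$-connected cover of $Y$ by $Y\langle n\rangle$. By (B1), $X\tau K(G,k)$ for all $G$ and all $k\geq n$. The fibration $Y\langle n\rangle\ra Y\ra K(\pi_n(Y),n)$ gives:
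\begin{enumerate}
\item[$(*)$] if $Y$ is $(n-1)$-connected and $X\tau Y\langle n\rangle$, then $X\tau Y$.
\end{enumerate}
Let $F$ be the homotopy fiber of $E_j\ra E_{j-1}$. Then $F\langle n\rangle$ is equivalent to the weak product of the $K(\pi_k(F),k)$, $k>n$. A compact subset of a weak product lies in a finite subproduct, so $X\tau F\langle n\rangle$.

The homotopy fiber $F'$ of $E_j\langle n\rangle\ra E_{j-1}\langle n\rangle$ is $(n-1)$-connected, and $F'\langle n\rangle\simeq F\langle n\rangle$ by the five lemma. Thus $X\tau F'$ by $(*)$. Lemma~\ref{fib} and induction give $X\tau E_r\langle n\rangle$, and $(*)$ finishes the proof.\hfill$\square$

\vspace{2mm}

\noindent\textbf{Notation}: From now on a simplicial set is realized as a $\Delta$-complex, with a $q$-cell for every $q$-simplex, degenerate or not. This does not change its homotopy type, and the second barycentric subdivision is a simplicial complex. For a space $Y$, put $P_mY=\cosk_{m+1}\Sing Y$. This is a Postnikov section: it has the homotopy groups of $Y$ in degrees $\leq m$, and none above. The functor $P_m$ preserves inclusions. The $(m+1)$-skeleton of $P_mY$ is that of $\Sing Y$, so it has a natural evaluation map to $Y$.

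\section{Lemmas for inverse sequences}

Fix a compactum $X$ with a metric. A \emph{cover} is a finite cover by nonempty open sets. For a simplex $\sa$ of the nerve $N_\scu$ of a cover $\scu$, let $U_\sa\subset X$ be the intersection of its vertices. For $x\in X$, let $\Delta_\scu(x)$ be the simplex spanned by all members of $\scu$ containing $x$.

Suppose that the closures of the members of a cover $\scv$ refine $\scu$. For a simplex $\nu$ of $N_\scv$, let $\hat\nu$ be the simplex of $N_\scu$ spanned by all $U\in\scu$ with $\ov{V_\nu}\subset U$. Then $\hat\nu$ increases with $\nu$, and $\hat\nu\subset\Delta_\scu(x)$ for $x\in V_\nu$.

\begin{defi}\emph{
A \emph{model} over $\scu$ is a finite simplicial complex $L$ covered by nonempty subcomplexes $L(\sa)$, $\sa\in N_\scu$, such that $L(\sa)\cap L(\sa')=L(\sa\cap\sa')$, where $L(\emptyset)=\emptyset$. The \emph{standard} $n$-dimensional model is $L=N_\scu^{(n)}$ with $L(\sa)=\sa^{(n)}$. A map $g:L'\ra L$ from a model over $\scv$ is \emph{admissible} if $g(L'(\nu))\subset L(\hat\nu)$ for all $\nu$.}
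\end{defi}

\begin{lemma}[Walsh type lemma]\label{limit}
Let $L_i$ be models over covers $\scu_i$ with $\mesh\scu_i\ra0$, let $g_i:L_{i+1}\ra L_i$ be admissible, and put $Z=\lim(L_i,g_i)$. Then there is a surjective map $\pi:Z\ra X$ with
$$\pi^{-1}(x)=\lim\,(L_i(\Delta_{\scu_i}(x)),g_i)\quad\text{for all }x\in X.$$
\end{lemma}

\noindent\textit{Proof}: For $z=(z_i)\in Z$, let $\sa_i$ be the smallest simplex with $z_i\in L_i(\sa_i)$. Admissibility gives $\sa_i\subset\hat\sa_{i+1}$, so $\ov{U_{\sa_{i+1}}}\subset U_{\sa_i}$. Hence $\bigcap_i U_{\sa_i}$ is a single point, which we call $\pi(z)$.

Fix $i$. If $z'$ is close to $z$, then $z_i'$ avoids every $L_i(\sa)$ that misses $z_i$. Its smallest simplex thus contains $\sa_i$, and $\pi(z')\in U_{\sa_i}$. So $\pi$ is continuous. Finally, $\pi(z)=x$ exactly when $\sa_i\subset\Delta_{\scu_i}(x)$ for all $i$, which is the stated formula. A limit of nonempty compacta is nonempty, so $\pi$ is onto.\hfill$\square$

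\begin{lemma}\label{nerve}
Let $E$ be a simplicial set, and let $E(\sa)$, $\sa\in N_\scu$, be an increasing family of nonempty subcomplexes with $X\tau E(\sa)$. Then for every sufficiently fine cover $\scv$ there is a cellular map $s:N_\scv\ra E$ such that, for each simplex $\nu$,
\begin{enumerate}
\item[(i)] $s(\nu)\subset E(\hat\nu)$, and
\item[(ii)] $s(\nu)$ lies in the closure of a single cell.
\end{enumerate}
If $A\subset X$ is closed and $E_0(\sa)\subset E(\sa)$ is an increasing family of nonempty subcomplexes with $A\tau E_0(\sa)$, we may also require that
\begin{enumerate}
\item[(iii)] $s(\nu)\subset E_0(\hat\nu)$ whenever $V_\nu$ meets $A$.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof}: Let $p:X\ra N_\scu$ be given by a partition of unity $(p_U)$, with the closed support of $p_U$ inside $U$. By induction over the simplexes $\sa$, define $s_0$ on $A$ with $s_0(A\cap p^{-1}(\sa))\subset E_0(\sa)$. By a second induction, extend it to $s_0:X\ra E$ with $s_0(p^{-1}(\sa))\subset E(\sa)$.

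Take $\scv$ so fine that $\ov V\subset U$ whenever $V\in\scv$ meets the support of $p_U$, and that each $s_0(V)$ lies in the open star of a vertex $v(V)$ of the second barycentric subdivision of $E$. Let $x\in V_\nu$. Then $p(x)\in\hat\nu$, and for each vertex $V$ of $\nu$ the point $v(V)$ is a vertex of the carrier of $s_0(x)$. So $v$ defines a simplicial map $s_1$ that sends $\nu$ into every subcomplex of $E$ containing $s_0(x)$. This map satisfies (i)--(iii). Make it cellular one simplex at a time, keeping the image of $\nu$ in the smallest subcomplex that contains $s_1(\nu)$.\hfill$\square$

\begin{cor}\label{lift}
Let $m\geq1$, and let $Y(\sa)$, $\sa\in N_\scu$, be an increasing family of simply connected subspaces of a space $Y$, with $\dim_{\pi_j(Y(\sa))}X\leq j$ for $2\leq j\leq m$. Then for every sufficiently fine $\scv$ there is a map $N_\scv^{(m+1)}\ra Y$ sending each $\nu^{(m+1)}$ into $Y(\hat\nu)$.

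If a family $Y_0(\sa)\subset Y(\sa)$ satisfies the same hypotheses with a closed set $A$ in place of $X$, we may require that $\nu^{(m+1)}$ go into $Y_0(\hat\nu)$ whenever $V_\nu$ meets $A$.
\end{cor}

\noindent\textit{Proof}: By Lemma~\ref{fib}(ii), Lemma~\ref{nerve} applies to $P_mY(\sa)$ and $P_mY_0(\sa)$. Restrict $s$ to the $(m+1)$-skeleton and evaluate.\hfill$\square$

\vspace{2mm}

Let $Z=\lim L_i$ be a limit of finite simplicial complexes, $G$ a countable abelian group and $k\geq2$. For each subcomplex $B$ of each iterated barycentric subdivision of $L_j$, choose one map $f:B\ra K(G,k)$ in every homotopy class. These countably many maps are the \emph{test maps of level $j$}. Say that $f$ is \emph{solved} on a closed set $Z'\subset Z$ if some map $h:Z'\ra K(G,k)$ satisfies $h(z)=f(z_j)$ whenever $z_j\in B$.

\begin{lemma}\label{test}
If all test maps into $K(G,k)$ are solved on $Z'$, then $\dim_G Z'\leq k$.
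\end{lemma}

\noindent\textit{Proof}: Let $F\subset Z'$ be closed and $\varphi:F\ra K(G,k)$. By continuity of \v Cech cohomology, $\varphi$ factors up to homotopy through the projection $F_j$ of $F$ to some $L_j$. The map on $F_j$ extends to a neighborhood, hence to a subcomplex $B\supset F_j$ as above. So $\varphi$ is homotopic to $z\mapsto f(z_j)$ for a test map $f$, and therefore extends over $Z'$.\hfill$\square$

\section{Edwards Type Theorems}

This section supplies the bonding maps. The first theorem is the source of the two-dimensional fibers. It produces a map which on each simplex is close to a map into a $2$-skeleton, although these approximations need not agree on common faces.

\begin{tm}\label{two}
Let $\dim_\Z X\leq n$, $n\geq2$, and let $\Sa$ be a subdivision of $L=N_\scu^{(n)}$. For every sufficiently fine $\scv$ there is a map $g:N_\scv^{(n+1)}\ra L$ such that, for each simplex $\nu$ of $N_\scv$,
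\begin{enumerate}
\item[(i)] $g(\nu^{(n+1)})\subset\hat\nu^{(n)}$, and
\item[(ii)] there is a map $g_\nu:\nu^{(n+1)}\ra\Sa^{(2)}$ such that $g(y)$ and $g_\nu(y)$ lie in a common simplex of $\Sa$ for every $y\in\nu^{(n+1)}$.
\end{enumerate}
\end{tm}

\noindent\textit{Proof}: For a subcomplex $M$ of $\Sa$ and a nonempty finite set $I$, put
$$W(M,I)=\bigcup_{\rho\in M}\big(\rho^{(2)}\big)^I\ \subset\ M^I,$$
the union being over the simplexes $\rho$ of $M$. This is contravariant in $I$. In particular, $W_k(M)=W(M,[k])$, where $[k]=\{0,\dots,k\}$, is a simplicial space.

Let $\Psi$ be one of the functors $\Sing$, $P_j$. Let $E_\Psi(M)$ be the homotopy colimit of $\Psi W(M,I)$ over the nonempty finite subsets $I\subset\N$. Thus a $q$-simplex of $E_\Psi(M)$ is a pair
$$(I_0\supset\dots\supset I_q,\ w),\qquad w\text{ a $q$-simplex of }\Psi W(M,I_0).$$

\textit{Step 1. There is a natural weak equivalence $E_\Psi(M)\simeq\diag\Psi W_\bullet(M)$.} The diagonal of a bisimplicial set is its homotopy colimit over the simplex category \cite[Ch.~XII]{BK}. By the cofinality theorem \cite[19.6.7]{Hi}, it is enough that for each $k$ the poset of pairs $(I,\alpha)$, with $\alpha:I\ra[k]$ nondecreasing, be contractible. This is the face poset of the simplicial complex on $\N\times[k]$ whose simplexes are the graphs of such maps $\alpha$. Each finite subcomplex lies in a cone with vertex $(i,k)$, for $i$ large. So the complex is contractible.

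\vspace{1mm}

\textit{Step 2. $E_{\Sing}(M)\simeq M$.} By Step 1 we may replace $E_{\Sing}(M)$ by the realization $\|W_\bullet(M)\|$ formed with face maps only. It maps to $M$ by $(t,y)\mapsto\sum t_iy_i$. The assignment $M\mapsto\|W_\bullet(M)\|$ takes unions and intersections to unions and intersections of CW-subcomplexes. For a simplex $\rho$ we have $W_k(\rho)=(\rho^{(2)})^{k+1}$, and inserting a fixed point as an extra coordinate contracts this simplicial space. Hence $\|W_\bullet(M)\|\ra M$ is a homotopy equivalence, by the gluing lemma and induction on the number of simplexes.

\vspace{1mm}

\textit{Step 3. If $M$ is simply connected, so is $W(M,I)$.} The complex $\bigcup_{\rho\in M}\rho^I$ deforms linearly onto the diagonal copy of $M$. In the product cell structure it has the same $2$-skeleton as $W(M,I)$.

\vspace{1mm}

\textit{Step 4. If $M$ is $(n-1)$-connected, then $X\tau E_{P_n}(M)$.} Consider the tower
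$$E_{P_n}(M)\ra E_{P_{n-1}}(M)\ra\dots\ra E_{P_1}(M).$$
The last term is contractible by Steps 1 and 3. The first has the same $(n+1)$-skeleton as $E_{\Sing}(M)$, so it is $(n-1)$-connected by Step 2.

A vertex of $M$ gives compatible base points in all $W_k(M)$. For $2\leq j\leq n$, let $F_k$ be the homotopy fiber of $P_jW_k(M)\ra P_{j-1}W_k(M)$, formed naturally in $[k]$. It is a pointed Eilenberg--MacLane space of degree $j$. The diagonal preserves levelwise weak equivalences, and also levelwise homotopy fibrations of connected spaces \cite[Theorem B.4]{BF}. So the homotopy fiber of $E_{P_j}(M)\ra E_{P_{j-1}}(M)$ is $\diag F_\bullet$.

Let $\widetilde\Z F_k$ be the reduced free simplicial abelian group on $F_k$. By the Hurewicz theorem, the natural map $F_k\ra\cosk_{j+1}\widetilde\Z F_k$ is a weak equivalence. The targets form a bisimplicial abelian group. Hence $\diag F_\bullet$ is equivalent to a connected simplicial abelian group, and Lemma~\ref{gem} applies.

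\vspace{1mm}

\textit{Step 5. Construction of $g$.} Each $\sa^{(n)}$, $\sa\in N_\scu$, is an $(n-1)$-connected subcomplex of $\Sa$. By Step 4, Lemma~\ref{nerve} applies to $E=E_{P_n}(\Sa)$ and $E(\sa)=E_{P_n}(\sa^{(n)})$. The resulting map $s$ is cellular, so it takes $N_\scv^{(n+1)}$ into the $(n+1)$-skeleton of $E_{\Sing}(\Sa)$.

Consider a cell $(I_0\supset\dots\supset I_q,w)$ of $E_{\Sing}(\Sa)$, where $w=(w_i)_{i\in I_0}:\Delta^q\ra W(\Sa,I_0)$. On it define
$$\mu(t)=\sum_{a=0}^q\frac{t_a}{|I_a|}\sum_{i\in I_a}w_i(t),\qquad t\in\Delta^q .$$
For each $t$, all the points $w_i(t)$ lie in one simplex of $\Sa$, and so does $\mu(t)$. The formula is compatible with faces. It defines $\mu:E_{\Sing}(\Sa)\ra L$ with $\mu(E_{\Sing}(M))\subset M$ for all $M$. Thus $g=\mu\circ s$ satisfies (i).

For $i\in\N$, the cells with $i\in I_q$ form a subcomplex $E^i$ of $E$, and every cell lies in some $E^i$. On the $(n+1)$-skeleton of $E^i$, the formula $\mu_i(t)=w_i(t)$ defines a map to $\Sa^{(2)}$. By Lemma~\ref{nerve}(ii), $s(\nu)\subset E^i$ for some $i$. Then $g_\nu=\mu_i\circ s$ satisfies (ii).\hfill$\square$

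\vspace{3mm}

We turn to extension problems. Let $L$ be a finite simplicial complex, $B\subset L$ a closed set, and $f:B\ra K=K(G,k)$ a map, where $G$ is a Bockstein group and $k\geq2$. Extend $f$ to a neighborhood of $B$. Choose subcomplexes $C$, $D$ of a subdivision of $L$ such that $L=C\cup D$, $B\cap C=\emptyset$, and $f$ is defined on $D$. Put
$$L_f=(C\times K)\cup\{(y,f(y)):y\in D\}\ \subset\ L\times K .$$
This space has the property
\begin{equation}\label{key}
(y,c)\in L_f\ \text{ and }\ y\in B\quad\Longrightarrow\quad c=f(y).
\end{equation}
For a subcomplex $M$ of $L$, let $M_f$ be its preimage in $L_f$.

\begin{lemma}\label{graph}
Let $M$ be simply connected, let $\Phi$ be the homotopy fiber of $M_f\ra M$, and let $A$ be a compactum with $\dim_G A\leq k$.
\begin{enumerate}
\item[(i)] $\Phi$ and $M_f$ are simply connected. The groups $\pi_j(\Phi)$ are $G$-modules if $G=\Q$ or $\Z_{(p)}$, and $p$-groups if $G=\Z/p$ or $\Z/p^\infty$.
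\item[(ii)] $\dim_{\pi_j(\Phi)}A\leq j$ for all $j\geq2$.
\item[(iii)] Let $M$ be $(n-1)$-connected. If $\dim_\Z A\leq n$, or if $G$ is a $p$-group and $\dim_{\Z/p}A\leq n$, then $\dim_{\pi_j(M_f)}A\leq j$ for $2\leq j\leq n-1$.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof}: We may assume $M=L$. Both $M_f$ and $M$ are obtained by attaching $D$ along $C\cap D$, to $C\times K$ and to $C$ respectively. So $M$ is the homotopy pushout of $M_f\leftarrow C\times K\ra C$. Passing to homotopy fibers over $M$ preserves homotopy pushouts \cite{Ma}. Hence the homotopy pushout of $\Phi\leftarrow C'\times K\ra C'$ is contractible, where $C'$ is the homotopy fiber of $C\ra M$.

The projection $C'\times K\ra C'$ is $k$-connected, and therefore so is the map from $\Phi$ to a point. That is, $\Phi$ is $(k-1)$-connected. The Mayer--Vietoris and K\"unneth theorems give
$$\widetilde H_j(\Phi)\cong\bigoplus_{b\geq k}H_{j-b}(C';H_b(K)).$$
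A simply connected space has all its reduced homology groups $p$-groups (or modules over a given subring of $\Q$) if and only if the same holds for its homotopy groups. Applying this to $K$ and then to $\Phi$ proves (i).

The group $\pi_k(\Phi)=H_0(C';G)$ is a direct sum of copies of $G$, which gives (ii) for $j=k$. For $j>k$, (B1) and (B2) give $\dim_{\pi_j(\Phi)}A\leq\dim_GA+1\leq j$.

In (iii), $\pi_j(M_f)=\pi_j(\Phi)$ for $j<n-1$, and $\pi_{n-1}(M_f)=\pi_{n-1}(\Phi)/T$ for a subgroup $T$. Either hypothesis implies $\dim_TA\leq n$. Now use (ii) and (B3).\hfill$\square$

\vspace{3mm}

The last result of this section is needed only for Theorem~\ref{A}. Fix $R=\Z_{(\scl)}$ and $n\geq3$. Call a model $L$ an \emph{$R$-model} if $\dim L\leq n$, each $L(\sa)$ is simply connected, and $\pi_j(L(\sa))\otimes R=0$ for $2\leq j<n$. The standard model is one.

\begin{tm}\label{Rstep}
Let $\dim_RX\leq n$, and let $L$ be an $R$-model over $\scu$. Let $f:B\ra K(G,k)$ be as above, where $G$ is an $R$-module and $\dim_GX\leq k$. Then for every sufficiently fine $\scv$ there are an $R$-model $L'$ over $\scv$ and a map $(g,h):L'\ra L_f$ such that $g$ is admissible and each restriction $g:L'(\nu)\ra L(\hat\nu)$ is zero on $\widetilde H^*(\,\cdot\,;R)$.
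\end{tm}

\noindent\textit{Proof}: Put $Y(\sa)=L(\sa)_f$, and let $\Phi$ be the homotopy fiber of $Y(\sa)\ra L(\sa)$. Its homotopy groups are $R$-modules by Lemma~\ref{graph}(i). Tensor the homotopy sequence with $R$. For $2\leq j<n$ this shows that
$$\pi_j(\Phi)\ra\pi_j(Y(\sa))\otimes R$$
is onto, and that its kernel is an $R$-module which vanishes if $j<n-1$. Lemma~\ref{graph}(ii), (B1) and (B3) yield
\begin{equation}\label{loc}
\dim_{\pi_j(Y(\sa))\otimes R}X\leq j\qquad(2\leq j\leq n).
\end{equation}
Since $n\geq3$, we also see that $\pi_2(Y(\sa))\ra\pi_2(Y(\sa))\otimes R$ is onto.

Let $R_\infty$ be the Bousfield--Kan functor \cite[Chs.~I, V]{BK}. It preserves inclusions, takes values in Kan complexes, and tensors the homotopy groups of a simply connected space with $R$. Put
$$E(\sa)=\cosk_{n+1}R_\infty\Sing Y(\sa)\ \subset\ E=\cosk_{n+1}R_\infty\Sing L_f,$$
and let $\lambda:\Sing L_f\ra E$ be the natural map. By \eqref{loc} and Lemma~\ref{fib}(ii), $X\tau E(\sa)$. Take $s:N_\scv\ra E$ from Lemma~\ref{nerve}.

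Let $F(\nu)$ be the space of triples $(u,y,\omega)$ with $u\in\nu$, $y\in\Sing Y(\hat\nu)$, and $\omega$ a path in $E(\hat\nu)$ from $s(u)$ to $\lambda(y)$. These spaces increase with $\nu$. As $\nu$ is contractible, $F(\nu)$ is equivalent to the homotopy fiber of $\Sing Y(\hat\nu)\ra E(\hat\nu)$. It is simply connected by the surjectivity on $\pi_2$, and $\pi_j(F(\nu))\otimes R=0$ for $2\leq j\leq n$.

We construct a model $M$ over $\scv$ and compatible maps $\gamma:M(\nu)\ra F(\nu)$ by induction on $\dim\nu$. For a vertex, $M(\nu)$ is a point. In general, begin with the union of the $M(\nu')$ over the proper faces $\nu'$ of $\nu$. Attach new cells of dimensions $1,2,\dots,n+1$ in turn, extending $\gamma$ in $F(\nu)$, to make the complex simply connected and $\gamma$ injective on $\pi_j$ for $j\leq n$. Finitely many cells suffice, because the homotopy groups of a finite simply connected complex are finitely generated. Using simplicial mapping cones, we keep $M(\nu)$ simplicial without subdividing the earlier parts.

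Now $\pi_j(M(\nu))\otimes R=0$ for $2\leq j\leq n$. By Serre's Hurewicz theorem and universal coefficients, $\widetilde H^j(M(\nu);R)=0$ for $j\leq n$. The $n$-skeleton $L'=M^{(n)}$ is an $R$-model. Let $(g,h)$ be $\gamma$ followed by the projection to $\Sing L_f$ and the evaluation in $L_f$. Then $g$ is admissible. Its restriction $L'(\nu)\ra L(\hat\nu)$ is a map of complexes of dimension $\leq n$ that factors through $M(\nu)$, so it is zero on $\widetilde H^*(\,\cdot\,;R)$.\hfill$\square$

\section{Lemmas for aspherical spaces}\label{asph}

A space is \emph{aspherical} if it has the homotopy type of a CW-complex whose components have trivial $\pi_j$ for $j\geq2$. It may be disconnected or empty. A map is \emph{$\pi_1$-injective} if it is so at every base point. Products of CW-complexes carry the CW topology. We use Whitehead's theorem in the following form \cite[Theorem 1B.11]{Ha}:
\begin{enumerate}
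\item[(W)] if $T_0\ra T_1$ and $T_0\ra T_2$ are $\pi_1$-injective closed cofibrations of aspherical spaces, then $T_1\cup_{T_0}T_2$ is aspherical, and the inclusions of $T_1$ and $T_2$ in it are $\pi_1$-injective.
\end{enumerate}

\begin{lemma}\label{group}
Let $F$ be a compactum with $F\tau K$, where $K$ is connected and $\pi_1(K)\neq1$. Let $B\subset F$ be closed and let $\phi:B\ra T$ be a map to an aspherical space. Then there are an aspherical \emph{CW}-complex $Y$ and a $\pi_1$-injective map $j:T\ra Y$ such that $j\phi$ extends over $F$.
\end{lemma}

\noindent\textit{Proof}: Every group embeds in an acyclic group \cite{KT}, \cite{BDH}. Every group also embeds in a simple group: let it act freely on an infinite set $\Omega$, and use that the symmetric group of $\Omega$ is simple modulo the permutations moving fewer than $|\Omega|$ points \cite{Ba}.

Embed the fundamental groups of all components of $T$ in one acyclic group $\Gamma_0$, and embed $\Gamma_0\times\pi_1(K)$ in a simple group $\Gamma$. Let $Y=K(\Gamma,1)$. Realize the embeddings by maps $j:T\ra K(\Gamma_0,1)\ra Y$ and $K\ra Y$. Passing to a mapping cylinder, assume that $K$ is a subcomplex of $Y$.

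Attach the cone $cK$ to $Y$. Since $\Gamma$ is simple and $\pi_1(K)\neq1$, the complex $Y\cup cK$ is simply connected. By obstruction theory, a map from an acyclic complex to a simply connected one is null-homotopic. Therefore $j\phi$ extends to $h:F\ra Y\cup cK$. Using $F\tau K$, extend $h|_{h^{-1}(K)}$ to a map $h^{-1}(cK)\ra K$. Together with $h|_{h^{-1}(Y)}$, this is an extension $F\ra Y$ of $j\phi$.\hfill$\square$

\vspace{2mm}

For the rest of the section, let $\pi:Z\ra X$ satisfy the hypotheses of Theorem~\ref{S}, and embed $Z$ in the Hilbert cube $Q$. A \emph{frame} is a finite family $\scc$ of closed subsets of $Q$, closed under pairwise intersection, such that each fiber of $\pi$ lies in the interior of a member. We order $\scc$ by inclusion.

\begin{lemma}\label{KT}
Let $M\subset Q$ be closed, and let $f:M\ra P$ be a map to a finite simplicial complex. Then there are a frame $\scc$, a functor $C\mapsto T_C$ from $\scc$ to spaces, and maps
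$$C\cap M\overset{\phi_C}{\longrightarrow}T_C\overset{q_C}{\longrightarrow}P,$$
natural in $C$, with the following properties. For subcomplexes $S'\subset S$ of $P$, writing $T_C(S)=q_C^{-1}(S)$,
\begin{enumerate}
\item[(i)] $\phi_C(C\cap f^{-1}(S))\subset T_C(S)$, and
\item[(ii)] $T_C(S)$ is aspherical, and $T_C(S')\subset T_C(S)$ is a $\pi_1$-injective closed cofibration.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof}: We use induction on the number of simplexes of $P$, for all $M$ and $f$ at once. If $\dim P=0$, take $\scc=\{Q\}$ and $T_Q=P$.

Otherwise let $\rho$ be a simplex of top dimension, and let $P'$ be $P$ without the interior of $\rho$. Write the points of $\rho$ as $[y,t]$ with $y\in\partial\rho$ and $0\leq t\leq 1$, where $[y,0]=y$ and $[y,1]$ is the barycenter. For $z\in M$, let $t(z)$ be the coordinate $t$ of $f(z)$, with $t(z)=0$ if $f(z)\in P'$. Put $M'=\{t\leq\frac12\}$ and $B=\{t=\frac12\}$. Let $f':M'\ra P'$ be $f$ followed by radial retraction. The inductive hypothesis for $f'$ gives $\scc$, $T_C$, $\phi_C$, $q_C$. Note that $\phi_C(C\cap B)\subset T_C(\partial\rho)$.

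Let $F$ be a fiber of $\pi$ and $C\in\scc$. Lemma~\ref{group} gives a $\pi_1$-injective map $j_{C,F}:T_C(\partial\rho)\ra Y_{C,F}$ to an aspherical CW-complex such that $j_{C,F}\phi_C|_{C\cap B}$ extends over $(C\cap B)\cup F$. It then extends to a map $\psi_{C,F}$ on a neighborhood of that set in $Q$. Choose a closed neighborhood $D_F$ of $F$ that lies in a member of $\scc$ and on which all the $\psi_{C,F}$, $C\in\scc$, are defined.

The set of $x$ whose fiber lies in the interior of $D_F$ is open in $X$. So there are fibers $F_1,\dots,F_r$ for which the sets $D_{F_i}$ and their intersections form a frame $\scd$. For $D\in\scd$, let $D^+$ be the smallest member of $\scc$ containing $D$, and put
$$Y_D=\prod_{(C,i):\ D\subset C\cap D_{F_i}}Y_{C,F_i}.$$
This is a finite product of aspherical complexes. Let $\psi_D:D\ra Y_D$ have coordinates $\psi_{C,F_i}$. Let $j_D:T_{D^+}(\partial\rho)\ra Y_D$ have as coordinates the compositions
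$$T_{D^+}(\partial\rho)\ra T_C(\partial\rho)\overset{j_{C,F_i}}{\longrightarrow}Y_{C,F_i}.$$
Then $j_D\phi_{D^+}=\psi_D$ on $D\cap B$. Some factor has $C=D^+$, so $j_D$ is $\pi_1$-injective.

Form $T'_D$ by attaching the mapping cylinder of $j_D$ to $T_{D^+}$ along $T_{D^+}(\partial\rho)\times\{0\}$. If $D_1\subset D_2$, then $D_1^+\subset D_2^+$, and the factors of $Y_{D_2}$ are among those of $Y_{D_1}$. The projections make $T'$ a functor on $\scd$. Extend $q_{D^+}$ to $q'_D$ by sending the point $(u,t)$ of the cylinder to $[q_{D^+}(u),t]$, and $Y_D$ to the barycenter. For $z\in D\cap M$, put
$$\phi'_D(z)=\begin{cases}\phi_{D^+}(z)&\text{if }f(z)\in P',\\ (\phi_{D^+}(z),2t(z))&\text{if }f(z)\in\rho,\ t(z)\leq\frac12,\\ \psi_D(z)&\text{if }t(z)\geq\frac12.\end{cases}$$
These maps are continuous and natural in $D$, and they satisfy (i).

It remains to check (ii). If $\rho\not\subset S$, then $T'_D(S)=T_{D^+}(S)$. If $\rho\subset S$, then $T'_D(S)$ is the union of $T_{D^+}(S\cap P')$ and the cylinder. By (W) it is aspherical and contains $T_{D^+}(S\cap P')$ $\pi_1$-injectively. This settles all inclusions with $\rho\not\subset S'$. If $\rho\subset S'$, then $T'_D(S)$ is the union of $T'_D(S')$ and $T_{D^+}(S\cap P')$ along $T_{D^+}(S'\cap P')$, and (W) applies again.\hfill$\square$

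\begin{lemma}\label{descent}
Let $A\subset X$ be closed and let $g:A\ra P$ be a map to a \emph{CW}-complex. If $g\pi:\pi^{-1}(A)\ra P$ extends over $Z$, then $g$ extends over $X$.
\end{lemma}

\noindent\textit{Proof}: By homotopy invariance and compactness, we may assume that $P$ is a finite simplicial complex. Extend $g\pi$ to $f:M\ra P$, where $M$ is a closed neighborhood of $Z$ in $Q$. Choose $\eta>0$ so that $\eta$-close maps to $P$ are homotopic. Subdivide $P$ to mesh less than $\eta/2$, and apply Lemma~\ref{KT}.

Let $O_\e(x)$ be the open $\e$-neighborhood in $Q$ of the preimage of the open $\e$-ball about $x$. These sets form a neighborhood basis of $\pi^{-1}(x)$. By compactness we can fix $\e$ so that each $O_\e(x)$ lies in $M$ and in a member of $\scc$, and so that $f(O_\e(x))$ lies within $\eta/2$ of $g(x)$ for $x\in A$. Since the fibers are cell-like and $X$ is compact, there are $0<\e_0<\e_1<\e_2=\e/2$ such that $O_{2\e_k}(x)$ is contained and null-homotopic in $O_{\e_{k+1}}(x)$, for all $x$ and $k=0,1$.

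Take a cover $\scv$ of mesh less than $\e_0$, and points $x_\nu\in V_\nu$. Construct $e:N_\scv^{(2)}\ra Q$ skeleton by skeleton, with $e(\nu)\subset O_{\e_k}(x_\nu)$ for $\dim\nu=k\leq 2$. This is possible because for $k=1,2$ the boundary of $\nu$ is already mapped into $O_{2\e_{k-1}}(x_\nu)$. Then, for simplexes $\nu$ of all dimensions,
\begin{equation}\label{small}
e(\nu^{(2)})\subset O_\e(x)\quad\text{whenever }x\in V_\nu.
\end{equation}

Let $C(\nu)$ be the smallest member of $\scc$ containing $e(\nu^{(2)})$, and $S(\nu)$ the smallest subcomplex of $P$ containing $fe(\nu^{(2)})$. Put $T(\nu)=T_{C(\nu)}(S(\nu))$. This is a functor of $\nu$, with natural maps
$$\nu^{(2)}\overset{\phi e}{\longrightarrow}T(\nu)\overset{q}{\longrightarrow}S(\nu).$$
Let $H=\hocolim_\nu T(\nu)$, and let $H(\nu)\subset H$ be the homotopy colimit over the faces of $\nu$. Then $H(\nu)\simeq T(\nu)$ is aspherical, and we get $q:H\ra P$ with $q(H(\nu))\subset S(\nu)$.

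For $\dim\nu\leq2$, the space $H_0(\nu)=\hocolim_{\nu'\subset\nu}\nu'$ is contractible. So there is a map $N_\scv^{(2)}\ra\bigcup H_0(\nu)$ taking each $\nu$ into $H_0(\nu)$. Compose it with the map induced by $\phi e$ to obtain $u:N_\scv^{(2)}\ra H$ with $u(\nu)\subset H(\nu)$. By asphericity, $u$ extends over all of $N_\scv$ with the same property.

Let $p:X\ra N_\scv$ be a canonical map. For $x\in A$, the point $qup(x)$ lies in $S(\Delta_\scv(x))$. By \eqref{small} it is within $\eta$ of $g(x)$. So $g$ is homotopic to the restriction of $qup:X\ra P$, and hence extends.\hfill$\square$

\section{Proofs of the Main Theorems}

\noindent\textit{Proof of Theorem~\ref{T}}: We construct covers $\scu_i$ with $\mesh\scu_i<1/i$, with standard models $L_i=N_{\scu_i}^{(n)}$, and maps $g_i:N_{\scu_{i+1}}^{(n+1)}\ra L_i$ such that
\begin{equation}\label{carry}
g_i(\nu^{(n+1)})\subset\hat\nu^{(n)}\quad\text{for all }\nu\in N_{\scu_{i+1}}.
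\end{equation}
The restrictions to $L_{i+1}$ are admissible, so Lemma~\ref{limit} will provide $\pi:Z\ra X$. Give each $L_i$ a metric $d_i\leq1$, and give $Z$ the metric $\sum2^{-i}d_i$.

A \emph{problem of level $j$} consists of a set $A\in\sca$, a Bockstein group $G$, and a test map of level $j$ into $K=K(G,k)$, where $k=\max\{2,\dim_GA\}$. Each level has countably many problems. Split the even numbers into infinite sets $J_1,J_2,\dots$. As soon as $L_j$ is built, assign its problems to distinct indexes $i\geq j$ in $J_j$. Begin with any $\scu_1$ of mesh less than $1$, and suppose that $L_i$ has been built.

If no problem is assigned to $i$, choose a subdivision $\Sa_i$ of $L_i$ whose simplexes have images of diameter less than $2^{-i}$ in each of $L_1,\dots,L_i$. Obtain $\scu_{i+1}$ and $g_i$ from Theorem~\ref{two}.

If a problem is assigned to $i$, pull its test map back to a map $f:B\ra K$ on a closed subset of $L_i$. With $cK$ the cone on $K$, put
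$$Y=L_i\times cK,\qquad Y(\sa)=\sa^{(n)}\times cK,\qquad Y_0(\sa)=(\sa^{(n)})_f.$$
The hypotheses of Corollary~\ref{lift} hold with $m=n$, by Lemma~\ref{graph}(iii) in degrees below $n$ and by (B1) in degree $n$. We obtain $\scu_{i+1}$ and a map $(g_i,h_i):N_{\scu_{i+1}}^{(n+1)}\ra L_i\times cK$. It satisfies \eqref{carry}, and it sends $\nu^{(n+1)}$ into $(L_i)_f$ whenever $\nu=\Delta_{\scu_{i+1}}(x)$ with $x\in A$. This completes the construction.

Property (b) holds because $\dim L_i\leq n$.

For (a), fix $x\in X$ and write $\Delta_i=\Delta_{\scu_i}(x)$, so that $\pi^{-1}(x)=\lim\Delta_i^{(n)}$. By \eqref{carry}, the bonding map $\Delta_{i+1}^{(n)}\ra\Delta_i^{(n)}$ extends over $\Delta_{i+1}^{(n+1)}$, and is therefore null-homotopic. Thus $\pi$ is cell-like. For odd $i$, let $\nu=\Delta_{i+1}$ and consider
$$\pi^{-1}(x)\ra\Sa_i^{(2)},\qquad z\mapsto g_\nu(z_{i+1}),$$
with $g_\nu$ from Theorem~\ref{two}. If $z$ and $z'$ have the same image, then $z_i$ and $z'_i$ lie in intersecting simplexes of $\Sa_i$. Their distance in $Z$ is then at most $3\cdot2^{-i}$. So $\pi^{-1}(x)$ has maps with arbitrarily small fibers to complexes of dimension $\leq2$, and $\dim\pi^{-1}(x)\leq2$.

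For (d), consider a problem for $A$ assigned to $i$. If $z\in\pi^{-1}(A)$, then $(z_i,h_i(z_{i+1}))\in(L_i)_f$. By \eqref{key}, the map $z\mapsto h_i(z_{i+1})\in K$ solves the test map on $\pi^{-1}(A)$. Lemma~\ref{test} gives (d) for Bockstein groups, and Theorem~\ref{Bock} gives it for all groups.

Finally, (c) follows from (b), (d) and the two directions of Theorem~\ref{Dr}.\hfill$\square$

\vspace{3mm}

\noindent\textit{Proof of Theorem~\ref{S}}: Lemma~\ref{descent} shows at once that $Z\tau K$ implies $X\tau K$. Taking spheres for $K$ gives $\dim X\leq\dim Z$.

The hypotheses pass to the restriction of $\pi$ over any closed set. So it remains to show that $\pi^*:[X,K]\ra[Z,K]$ is bijective. For injectivity, apply Lemma~\ref{descent} to $\pi\times\mathrm{id}:Z\times[0,1]\ra X\times[0,1]$ and the closed set $X\times\{0,1\}$.

For surjectivity, apply it to the quotient map from $Z\times[0,1]$ onto the mapping cylinder of $\pi$, and the closed set $Z\times\{0\}$. The fibers of this map are points or fibers of $\pi$, so the hypotheses hold. Thus every map $Z\ra K$ extends over the mapping cylinder, and hence factors through $\pi$ up to homotopy.\hfill$\square$

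\vspace{3mm}

\noindent\textit{Proof of Theorem~\ref{A}}: We may assume that $\scg$ contains a nonzero group, since otherwise a surjection from the Cantor set will do. Let $\scl$ be the set of primes $p$ for which $\sa(\scg)$ contains one of $\Z_{(p)}$, $\Z/p$, $\Z/p^\infty$.

We build models $L_i$ of dimension $\leq n$ and admissible maps $g_i$, and apply Lemma~\ref{limit}; this ensures (b). As in the proof of Theorem~\ref{T}, we schedule all test maps into $K(H,\max\{2,\dim_HX\})$, $H\in\sa(\scg)$. A test map, pulled back to a map $f$ on a closed subset of $L_i$, is solved on $Z$ once $g_i$ lifts to $(L_i)_f$. If this is arranged for all of them, (c) follows from Lemma~\ref{test} and Theorem~\ref{Bock}.

\vspace{1mm}

\textit{Case 1: some group in $\scg$ is not torsion.} Then $\ov{\sa(\scg)}$ contains $\Q$ and all $\Z_{(p)}$, $p\in\scl$. Hence $\dim_RX\leq n$ for $R=\Z_{(\scl)}$. For a prime $q\notin\scl$, each $G\in\scg$ has no $q$-torsion and $G/\Tor G$ is $q$-divisible. So the groups in $\scg$, like those in $\sa(\scg)$, are $R$-modules. By universal coefficients, (a) will hold if $\pi$ is $R$-acyclic.

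If $n=2$, then (c) follows from (b), and Theorem~\ref{LeQ} suffices. If $n\geq3$, start with a standard model and use Theorem~\ref{Rstep} at every step, with an arbitrary test map when none is scheduled. All test maps are then solved. Each fiber is the limit of a sequence whose bonding maps are zero on $\widetilde H^*(\,\cdot\,;R)$, so it is $R$-acyclic.

\vspace{1mm}

\textit{Case 2: all groups in $\scg$ are torsion.} Then $\dim_{\Z/p}X\leq n$ for $p\in\scl$. We use standard models throughout. At a step with a scheduled test map, Lemma~\ref{graph}(iii) allows us to apply Corollary~\ref{lift} with $m=n-1$ and $Y(\sa)=(\sa^{(n)})_f$. This gives an admissible $g_i$ that lifts to $(L_i)_f$.

Distribute the remaining steps among the primes in $\scl$, so that each prime receives infinitely many. At a step for $p$, form $Y$ from $L_i$ by attaching an $(n+1)$-cell with degree $p$ to the boundary of each $(n+1)$-simplex of $N_{\scu_i}$. Let $Y(\sa)$ consist of $\sa^{(n)}$ and the cells belonging to faces of $\sa$. It is $(n-1)$-connected, with $\pi_n(Y(\sa))=H_n(\sa^{(n)})\otimes\Z/p$. By (B2), Corollary~\ref{lift} applies with $m=n$.

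Make the resulting map cellular, keeping $\nu^{(n+1)}$ in $Y(\hat\nu)$, and let $g_i$ be its restriction to the $n$-skeleton. The composition $\nu^{(n)}\ra\hat\nu^{(n)}\subset Y(\hat\nu)$ is null-homotopic, while the inclusion is surjective on $H^n(\,\cdot\,;\Z/p)$. So $g_i:\nu^{(n)}\ra\hat\nu^{(n)}$ is zero on $\widetilde H^*(\,\cdot\,;\Z/p)$.

The fibers of $\pi$ are therefore $\Z/p$-acyclic for all $p\in\scl$. Acyclicity of a compactum is preserved by extensions and direct limits of coefficient groups. Each $G\in\scg$ is a direct sum of $p$-groups with $p\in\scl$, so (a) holds.\hfill$\square$

\vspace{3mm}

We finish with the optimality of Theorem~\ref{T}, and with the exact range of validity of the conclusion of Theorem~\ref{To}.

\begin{cor}\label{C1}
Let $X$ be an infinite-dimensional compactum with $\dim_\Z X<\infty$. Every cell-like map $Z\ra X$ from a finite-dimensional compactum has a fiber $F$ such that $F\tau K$ fails for all connected, non-simply connected $K$. Consequently
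$$\dim F\geq2\qquad\text{and}\qquad\dim_GZ\geq\max\{2,\dim_GX\}\ \text{ for all }G\neq0 .$$
The map of Theorem~\ref{T} attains all these bounds simultaneously.
\end{cor}

\noindent\textit{Proof}: The fiber $F$ exists by Theorem~\ref{S}. Taking $K=K(G,1)$ gives $\dim_GZ\geq\dim_GF\geq2$. The inequality $\dim_GZ\geq\dim_GX$ follows from the Vietoris--Begle theorem.\hfill$\square$

\begin{cor}\label{C2}
Let $X$ be a compactum, $K$ a connected \emph{CW}-complex and $n\geq1$. Then $X$ is a cell-like image of a compactum $Z$ with $\dim Z\leq n$ and $Z\tau K$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\pi_1(K)=1$, $\dim_\Z X\leq n$, and $\dim_{H_k(K)}X\leq k$ for all $k\geq2$;
\item[(ii)] $\pi_1(K)\neq1$, $\dim X\leq n$, and $X\tau K$.
\end{enumerate}
In either case the map can be chosen with fibers of dimension at most $2$.
\end{cor}

\noindent\textit{Proof}: Suppose that $Z$ exists. If $\pi_1(K)=1$, then (i) follows from Theorem~\ref{Dr} and the Vietoris--Begle theorem. If $\pi_1(K)\neq1$, then (ii) follows from Theorem~\ref{S} with $K_x=K$.

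Conversely, under (ii) take $Z=X$. Under (i) with $n=1$ we have $\dim X\leq1$, and again $Z=X$ works. Under (i) with $n\geq2$, take $Z$ from Theorem~\ref{T}; then $Z\tau K$ by (d) and Theorem~\ref{Dr}.\hfill$\square$

\begin{thebibliography}{BDH}

\bibitem[Ba]{Ba} R.~Baer, \emph{Die Kompositionsreihe der Gruppe aller eineindeutigen Abbildungen einer unendlichen Menge auf sich}, Studia Math.\ \textbf{5} (1934), 15--17.

\bibitem[BDH]{BDH} G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology of discrete groups}, J.\ Pure Appl.\ Algebra \textbf{16} (1980), 1--47.

\bibitem[BF]{BF} A.~K.~Bousfield and E.~M.~Friedlander, \emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math.\ 658, Springer, 1978, 80--130.

\bibitem[BK]{BK} A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math.\ 304, Springer, 1972.

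\bibitem[Da]{Da} R.~J.~Daverman, \emph{Hereditarily aspherical compacta and cell-like maps}, Topology Appl.\ \textbf{41} (1991), 247--254.

\bibitem[Dr1]{Dr1} A.~N.~Dranishnikov, \emph{On a problem of P.~S.~Aleksandrov}, Mat.\ Sb.\ \textbf{135} (1988), 551--557.

\bibitem[Dr2]{Dr2} A.~N.~Dranishnikov, \emph{Extension of mappings into CW-complexes}, Mat.\ Sb.\ \textbf{182} (1991), 1300--1310.

\bibitem[Dr3]{Dr3} A.~N.~Dranishnikov, \emph{Cohomological dimension theory of compact metric spaces}, arXiv:math/0501523.

\bibitem[DW]{DW} J.~Dydak and J.~Walsh, \emph{Infinite dimensional compacta having cohomological dimension two: an application of the Sullivan conjecture}, Topology \textbf{32} (1993), 93--104.

\bibitem[DY]{DY} J.~Dydak and K.~Yokoi, \emph{Hereditarily aspherical compacta}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{124} (1996), 1933--1940.

\bibitem[Ha]{Ha} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

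\bibitem[Hi]{Hi} P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Amer.\ Math.\ Soc., 2003.

\bibitem[KT]{KT} D.~M.~Kan and W.~P.~Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology \textbf{15} (1976), 253--258.

\bibitem[KW]{KW} G.~Kozlowski and J.~Walsh, \emph{Cell-like mappings on $3$-manifolds}, Topology \textbf{22} (1983), 147--151.

\bibitem[Le1]{Le1} M.~Levin, \emph{Cell-like resolutions preserving cohomological dimensions}, Algebr.\ Geom.\ Topol.\ \textbf{3} (2003), 1277--1289.

\bibitem[Le2]{Le2} M.~Levin, \emph{Universal acyclic resolutions for finitely generated coefficient groups}, arXiv:math/0208149.

\bibitem[Le3]{Le3} M.~Levin, \emph{Universal acyclic resolutions for arbitrary coefficient groups}, arXiv:math/0410368.

\bibitem[Le4]{Le4} M.~Levin, \emph{Rational acyclic resolutions}, Algebr.\ Geom.\ Topol.\ \textbf{5} (2005), 219--235.

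\bibitem[Ma]{Ma} M.~Mather, \emph{Pull-backs in homotopy theory}, Canad.\ J.\ Math.\ \textbf{28} (1976), 225--263.

\bibitem[Se]{Se} G.~Segal, \emph{Classifying spaces and spectral sequences}, Publ.\ Math.\ IH\'ES \textbf{34} (1968), 105--112.

\bibitem[To1]{To1} V.~Toni\'c, \emph{Bockstein basis and resolution theorems in extension theory}, Topology Appl.\ \textbf{157} (2010), 674--691.

\bibitem[To2]{To2} V.~Toni\'c, \emph{A proof of the Edwards--Walsh resolution theorem without Edwards--Walsh CW-complexes}, arXiv:1102.2225.

\bibitem[Wa]{Wa} J.~Walsh, \emph{Dimension, cohomological dimension, and cell-like mappings}, Lecture Notes in Math.\ 870, Springer, 1981, 105--118.

\end{thebibliography}
\end{document}
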